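\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\f}{\varphi}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Ascending HNN--extensions with few conjugacy classes and embedding theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Osin proved that every countable torsion--free group is contained in a finitely generated group whose nontrivial elements are all conjugate. We show that finite generation can be replaced with type $FP_\infty$ at the cost of an infinite cyclic abelianization. Namely, every countable torsion--free group is contained in a $2$--generated group of type $FP_\infty$ with abelianization $\Z$ in which any two nontrivial elements with the same image in $\Z$ are conjugate. In particular, there are groups of type $FP_\infty$ with exponential growth and linear conjugacy growth. We also prove a finitely presented version with a weaker conclusion.
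\end{abstract}

\section{Introduction}

By a theorem of Higman, B.H. Neumann, and H. Neumann \cite{HNN}, every countable torsion--free group is a subgroup of a countable group with two conjugacy classes. Osin \cite{Osi} showed that the larger group can be taken to be $2$--generated. More generally, he embedded an arbitrary countable group in a $2$--generated group where the conjugacy class of an element is determined by its order. Infinite finitely generated groups with finitely many conjugacy classes had been constructed earlier by Ivanov (see \cite[\S 41]{Ols}). Osin's method was developed further by Minasyan \cite{Min} and by Hull and Osin \cite{HO}.

All these groups are limits of infinite sequences of small cancellation quotients, and the constructions provide no finiteness property beyond finite generation. It is an open problem whether an infinite finitely presented group can have finitely many conjugacy classes. Much weaker questions are open as well. The {\it conjugacy growth function} of a finitely generated group counts the conjugacy classes that meet the ball of radius $n$ (see \cite{GS,HO}). As far as we know, no group of exponential growth and subexponential conjugacy growth has been shown to be finitely presented, or even of type $FP_2$.

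Here a group $G$ is {\it of type $FP_m$} if the trivial $\Z G$--module $\Z$ has a projective resolution that is finitely generated in degrees at most $m$. It is {\it of type $FP_\infty$} if this holds for all $m$. Type $FP_1$ is the same as finite generation, and finitely presented groups are of type $FP_2$. Leary \cite{Lea} proved that every countable group embeds in a group of type $FP_2$. Recently Bartholdi and Mikhailov \cite{BM} extended this to $FP_m$ for all $m$ and, using an argument from \cite{OA2}, to $FP_\infty$. Our main result joins these two kinds of embedding theorems.

\begin{thm}\label{main}
Every countable torsion--free group $G$ embeds in a $2$--generated torsion--free group $E$ of type $FP_\infty$ such that $E/[E,E]\cong \Z$ and two nontrivial elements of $E$ are conjugate if and only if they have the same image in $E/[E,E]$. Moreover, $G\le [E,E]$, and the group $[E,E]$ has exactly $2$ conjugacy classes.
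\end{thm}

Thus the conjugacy classes of $E$ are $\{1\}$, the set $[E,E]\setminus\{1\}$, and the nontrivial cosets of $[E,E]$. No coarser partition into conjugacy classes is possible in a group that maps onto $\Z$.

\begin{cor}\label{growth}
There are continuum many pairwise non--isomorphic $2$--generated groups of type $FP_\infty$ that have exponential growth and whose conjugacy growth function, with respect to a suitable pair of generators, equals $2n+2$ for all $n\ge 1$.
\end{cor}

Note also that $E$ is covered by the conjugates of two cyclic subgroups. Von Puttkamer and Wu \cite{PW} conjectured that a finitely presented group covered by the conjugates of finitely many virtually cyclic subgroups is virtually cyclic. Theorem \ref{main} shows that the analogous statement for groups of type $FP_\infty$ is false.

One cannot require $E$ to be finitely presented in Theorem \ref{main}, even when $G$ is finitely presented. Indeed, fix a nontrivial element $a\in [E,E]$. Every element with zero image in $\Z$ is either trivial or conjugate to $a$, and in a finitely presented group both possibilities are recursively enumerable. Hence $E$ and $G$ would have solvable word problem. The following version holds without any assumption on the word problem.

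\begin{thm}\label{fp}
Every countable recursively presented torsion--free group embeds in a finitely presented torsion--free group $E$ of type $FP_\infty$ with the following properties, where $N=[E,E]$.
\begin{enumerate}
\item $E/N\cong \Z$, and every nontrivial coset of $N$ is a single conjugacy class.
\item In $N$, and in every quotient group of $N$, any two elements with the same normal closure are conjugate.
\item Every element of $N$ is conjugate in $N$ to all its positive powers. In particular, $N$ is divisible.
\end{enumerate}
\end{thm}

We stress what is not proved here. We do not obtain an infinite finitely presented group, or one of type $FP_2$, with finitely many conjugacy classes. Nor does Theorem \ref{main} contain Osin's theorem. It strengthens the finiteness condition from $FP_1$ to $FP_\infty$, but it applies to torsion--free groups only, and the quotient $\Z$ is essential for our proof.

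No small cancellation theory is used below. The group $E$ is an ascending HNN--extension of a group that contains, together with a smaller copy of itself, a solution of a prescribed system of equations over that copy. Ascending HNN--extensions were used to obtain finite presentations by Grigorchuk \cite{Gri} and by Olshanskii and Sapir \cite{OS}, whose torsion--by--cyclic groups are related to the Burnside problem much as ours are related to Osin's theorem. The idea of a self--referential construction in which an endomorphism maps the whole object into a subobject with better properties is central in the recent solution of the Boone--Higman conjecture \cite{OA1}. Our homological tool is the degree--raising theorem of Bartholdi and Mikhailov \cite{BM}.

\section{Outline of the method}\label{outline}

Here we deduce Theorem \ref{main} from two technical results, which are proved in Sections \ref{self} and \ref{homol}. Theorem \ref{fp} is proved in Section \ref{finpres}.

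We write $g^t$ for $t^{-1}gt$ and $\ncl{g}^H$ for the normal closure of $g$ in $H$. Throughout the paper, $F$ is the free group with basis $p,q$.

\begin{defn}
A {\it system} $\Sigma$ consists of a finite or countable list of {\it unknowns} $Y=\{y_1,y_2,\ldots\}$ and a subset $S$ of the free group $F_\Sigma=F\ast F(Y)$. We write the elements of $S$ as equations. A {\it solution} of $\Sigma$ in a group $H$ is a homomorphism $f\colon F_\Sigma\to H$ such that $S\subseteq \ker f$. It is a {\it solution over $K$}, where $K\lhd F$, if $H$ is torsion--free and $F\cap \ker f=K$.
\end{defn}

When we form the {\it union} of countably many systems, their sets of unknowns are taken to be disjoint. If each of the systems has a solution over $K$, then so does the union. One simply amalgamates the target groups along their copies of $F/K$.

Put $b=p^q$ and consider the words
\begin{equation}\label{wi}
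w_i=\big(p^{b^i}\big)^q\,\big(b^{p^i}\big)^{-1}\in F,\qquad i=1,2,\ldots .
\end{equation}
They come from the embedding theorem of \cite{HNN}; see Lemma \ref{code}. We define an endomorphism $\f$ of $F$ and, for every system $\Sigma$, an extension $\kappa\colon F_\Sigma\to F$ of $\f$ by
$$
\f(p)=w_2,\qquad \f(q)=w_4,\qquad \kappa(y_j)=w_{2j+4}.
$$
A subgroup $K\lhd F$ is called {\it admissible} if $F/K$ is torsion--free, $p,q\notin K$, and $\f^{-1}(K)\le K$.

The first result says that a system which is solvable over all admissible subgroups can be solved inside a $2$--generated group, over a copy of that same group.

\begin{thm}\label{fix}
Let $\Sigma$ be a system, $Z$ a set of its unknowns, and $L\lhd F(Z)$. Suppose that over every admissible subgroup, $\Sigma$ has a solution $f$ with $F(Z)\cap\ker f=L$. Then there exist a torsion--free group $E=N\rtimes\langle s\rangle$, where $\langle s\rangle\cong \Z$, and a homomorphism $\rho\colon F\to N$ with image $A$ such that:
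\begin{enumerate}
\item[(a)] $\rho\f(u)=\rho(u)^s$ for all $u\in F$, and $N=\bigcup_{n\ge 0}s^nAs^{-n}$.
\item[(b)] $\rho\kappa$ is a solution of $\Sigma$ in $A$, and $F(Z)\cap\ker\rho\kappa=L$.
\item[(c)] For every $k\ne 0$, the coset $s^kN$ is a conjugacy class of $E$.
\item[(d)] $E$ is generated by $\rho(q)$ and $s$.
\end{enumerate}
\end{thm}

The second result shows that homological finiteness can be enforced by equations. Since its second assertion concerns all solutions, it will survive the passage to a quotient group.

\begin{prop}\label{Lambda}
For every $m\ge 1$ there is a finite system $\Lambda_m$, computable from $m$, with the following properties.
\begin{enumerate}
\item[(a)] $\Lambda_m$ has a solution over every $K\lhd F$ such that $F/K$ is torsion--free.
\item[(b)] If $f$ is any solution of $\Lambda_m$ in any group $H$, then $f(F)$ is contained in a subgroup of $H$ of type $FP_m$.
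\end{enumerate}
\end{prop}

It remains to describe the equations responsible for conjugacy. They must be written down before we know which words will be trivial in $A$. We therefore conjugate only those pairs of words that are trivial simultaneously for a formal reason.

Let $Z$ be a countable (possibly empty) alphabet, $y$ one more letter, and $\mathcal P$ a set of pairs of elements of $F\ast F(Z)\ast\langle y\rangle$. The system $\Sigma(\mathcal P)$ has as unknowns the letters of $Z$, the letter $y$, and a letter $c_{u,v}$ for each $(u,v)\in\mathcal P$. Its equations are $u^{c_{u,v}}=v$. Let $\mathcal P_0$ consist of all pairs
$$
(u,\,uv^y),\qquad (u,\,vu^y),\qquad (u,\,u^n),
$$
where $u\in F$, $v\in\ncl{u}^F$, and $n\ge 1$.

\begin{lem}\label{conj}
\begin{enumerate}
\item[(a)] Let $K\lhd F$ and $L\lhd F(Z)$ be such that the group $D=F/K\ast F(Z)/L\ast\langle y\rangle$ is torsion--free. Call a pair {\rm balanced} if its entries are both trivial or both nontrivial in $D$. All pairs from $\mathcal P_0$ are balanced. If all pairs from $\mathcal P$ are balanced, then $\Sigma(\mathcal P)$ has a solution $f$ over $K$ with $F(Z)\cap\ker f=L$.
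\item[(b)] Let $f$ be any solution of $\Sigma(\mathcal P_0)$ in any group $H$. Then any two elements of $f(F)$ with the same normal closure in $f(F)$ are conjugate in $H$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $g,h\in F/K\ast F(Z)/L$, we have
\begin{equation}\label{free}
gh^y=1 \mbox{ in } D\quad\Longleftrightarrow\quad g=h=1 .
\end{equation}
Together with the absence of torsion, this shows that the pairs from $\mathcal P_0$ are balanced. The entries of a balanced pair generate isomorphic cyclic subgroups of $D$. Hence the required solution exists in the multiple HNN--extension of $D$ with stable letters $c_{u,v}$.

(b) Let $g,h\in f(F)$ have the same normal closure in $f(F)$. We can successively choose $u\in F$, $v\in\ncl{u}^F$, and $u'\in\ncl{v}^F$ such that $f(u)=g$, $f(v)=h$, and $f(u')=g$. The pairs $(u,uv^y)$ and $(v,u'v^y)$ belong to $\mathcal P_0$. Thus both $g$ and $h$ are conjugate to $gh^{f(y)}$.
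\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite{HNN}, $G$ embeds in a nontrivial countable torsion--free group $R$ whose nontrivial elements are all conjugate. In particular, $R$ is simple. Write $R=F(Z)/L$ with $Z$ countable, and fix a letter $a\in Z$ that is nontrivial in $R$.

{\bf Step 1.} Let $\mathcal P$ consist of $\mathcal P_0$ and all pairs
\begin{equation}\label{pairs}
\big(\f(u),\,\f(u)u^y\big),\qquad (a,\,au^y),\qquad u\in F.
\end{equation}
These pairs are balanced for every admissible $K$. This follows from (\ref{free}), since $\f(u)\in K$ implies $u\in K$ and $a\notin L$. Let $\Sigma$ be the union of $\Sigma(\mathcal P)$ and all the systems $\Lambda_m$. By Lemma \ref{conj}(a) and Proposition \ref{Lambda}(a), Theorem \ref{fix} applies to $\Sigma$, $Z$, and $L$. We denote the resulting group by $E_0=N_0\rtimes\langle s\rangle$ and identify $R$ with the subgroup $\rho\kappa(F(Z))$ of $N_0$.

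By Zorn's Lemma, there is a subgroup $M$ that is maximal among the normal subgroups of $E_0$ contained in $N_0\setminus\{a\}$. We set
$$
E=E_0/M,\qquad N=N_0/M .
$$
Then $E=N\rtimes\langle s\rangle$. As $R$ is simple and $a\notin M$, the group $R$ embeds in $N$. From now on $\rho$ denotes the induced map $F\to N$ and $A$ denotes its image. Assertions (a), (c), and (d) of Theorem \ref{fix} remain true in $E$. Furthermore, $f=\rho\kappa$ is a solution of $\Sigma$ in $A$, and
\begin{equation}\label{fF}
f(F)=A^s,\qquad f(\f(u))=f(u)^s\quad\mbox{for all } u\in F.
\end{equation}
We will repeatedly use the fact that conjugation by a sufficiently large power of $s$ is an automorphism of $N$ that takes any given finite subset into $A^s$.

{\bf Step 2.} Let us show that $N$ is simple. For $g\in N$, put $N_g=\ncl{g}^N$. By (\ref{fF}), the pairs of the first kind in (\ref{pairs}) show that $g^s$ is conjugate to $g^sg^{f(y)}$ in $A$ for every $g\in A^s$. Therefore
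\begin{equation}\label{chain}
N_g\le N_{g^s}
\end{equation}
for all $g\in A^s$, and hence for all $g\in N$. Similarly, the pairs of the second kind give $A^s\le N_a$. For any $g\in N$, we have $g^{s^n}\in A^s$ for some $n\ge 0$, so $g\in N_{g^{s^n}}\le N_a$ by (\ref{chain}). Thus $N_a=N$.

Now let $g$ be a nontrivial element of $N$. By the maximality of $M$, we have $a\in\ncl{g}^E$. By (\ref{chain}), $\ncl{g}^E$ is the union of the increasing sequence of subgroups $N_{g^{s^n}}$. One of them contains $a$ and hence equals $N$. Conjugating by $s^{-n}$, we obtain $N_g=N$.

{\bf Step 3.} Let $g,h\in N\setminus\{1\}$. By Step 2, each of these elements is a product of finitely many $N$--conjugates of the other one and its inverse. Hence, for large $n$, the elements $g^{s^n}$ and $h^{s^n}$ belong to $A^s=f(F)$ and have the same normal closure there. By Lemma \ref{conj}(b) they are conjugate in $A$, so $g$ and $h$ are conjugate in $N$.

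Thus $N$ has exactly $2$ conjugacy classes. Since $a$ has infinite order, $N$ and $E$ are torsion--free. The nontrivial cosets of $N$ are conjugacy classes by Theorem \ref{fix}(c). In particular, $sg$ is conjugate to $s$ for every $g\in N$, whence $N=[E,E]$.

Finally, Proposition \ref{Lambda}(b) provides, for every $m$, a subgroup $P_m$ of type $FP_m$ such that $A^s\le P_m\le A$. Then $E$ is an ascending HNN--extension of $P_m$ and so is of type $FP_m$ (Lemma \ref{asc}). Since $m$ is arbitrary, $E$ is of type $FP_\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{growth}]
We apply Theorem \ref{main} to the groups $G\ast F$, where $G$ runs over the continuum many finitely generated torsion--free groups. Each resulting group $E$ contains $F$ and so has exponential growth. It has only countably many finitely generated subgroups, so we obtain continuum many isomorphism types. With respect to the generators $\rho(q)\in N\setminus\{1\}$ and $s$, the ball of radius $n\ge 1$ meets exactly the classes $\{1\}$, $N\setminus\{1\}$, and $s^kN$ for $1\le |k|\le n$.
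\end{proof}

\section{Preliminaries}

{\bf Free constructions.} We use the following standard facts without comment \cite[Ch. IV]{LS}. The base group embeds in a (multiple) HNN--extension, and the factors embed in an amalgamated free product. Both constructions preserve the property of being torsion--free.

If $\alpha$ is an injective endomorphism of a group $P$, we denote by $P\ast_\alpha$ the {\it ascending HNN--extension} $\langle P,t\mid x^t=\alpha(x),\ x\in P\rangle$. Every element of this group has the form $t^ixt^{-j}$, where $x\in P$ and $i,j\ge 0$. If $P$ is finitely presented, then so is $P\ast_\alpha$. The same is true for type $FP_m$ \cite[Proposition 2.13]{Bie}.

\begin{lem}\label{asc}
Let a group $E$ be generated by a subgroup $A$ and an element $s$ such that $A^s\le A$. Put $N=\bigcup_{n\ge 0}s^nAs^{-n}$.
\begin{enumerate}
\item[(a)] If $A^s\ne A$, then no positive power of $s$ belongs to $N$.
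\item[(b)] Suppose that no positive power of $s$ belongs to $N$. Let $A^s\le P\le A$ and $k\ge 1$. Then $\alpha\colon x\mapsto x^{s^k}$ is an endomorphism of $P$, and $N\langle s^k\rangle\cong P\ast_\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
If $s^k\in s^nAs^{-n}$ for some $k\ge 1$, then $s^k\in A$ and $A=A^{s^k}\le A^s$. This proves (a). In (b), we have $P^s\le A^s\le P$ and $N=\bigcup_{n}s^{kn}Ps^{-kn}$. Hence sending $t$ to $s^k$ defines an epimorphism $P\ast_\alpha\to N\langle s^k\rangle$. If $t^ixt^{-j}$ lies in its kernel, then $s^{k(j-i)}=x\in N$, so $i=j$ and $x=1$.
\end{proof}

\noindent{\bf Words with prescribed values.} Apart from its last sentence, the next lemma is the classical construction from \cite{HNN} (see also \cite[Ch. IV, Theorem 3.1]{LS}). What matters for us is that the words (\ref{wi}) depend neither on $H$ nor on the elements $h_i$.

\begin{lem}\label{code}
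Let $h_1,h_2,\ldots$ be arbitrary elements of a torsion--free group $H$. Then there exist a torsion--free group $\widehat H\ge H$ and a homomorphism $\eta\colon F\to\widehat H$ such that $\widehat H=\langle H,\eta(F)\rangle$, the elements $\eta(p)$ and $\eta(q)$ are nontrivial, and $\eta(w_i)=h_i$ for all $i$. Given nontrivial $h,h'\in H$, one can ensure in addition that $h^{\eta(q)}=h'$.
\end{lem}

\begin{proof}
Regard $p$ and $b$ as free generators and consider the group $H\ast F(p,b)$. The families $\{p^{b^i}\}_{i\ge 0}$ and $\{b^{p^i}\}_{i\ge 0}$ are bases of free subgroups $Q_1$ and $Q_2$, respectively. Put $h_0=1$. There is an isomorphism $H\ast Q_1\to H\ast Q_2$ that fixes $H$ pointwise and sends $p^{b^i}$ to $h_ib^{p^i}$ for all $i\ge 0$. Let $Q_3$ be the image of $Q_1$. Then $\langle H,Q_3\rangle=H\ast Q_3$, and we can form the HNN--extension
\begin{equation}\label{hat}
\widehat H=\big\langle H\ast F(p,b),\ q\ \big|\ \big(p^{b^i}\big)^q=h_ib^{p^i},\ i\ge 0\big\rangle .
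\end{equation}
Its relations say that $b=p^q$ and $w_i=h_i$ for $i\ge 1$. To obtain the additional property, we extend the isomorphism $Q_1\to Q_3$ of associated subgroups to $\langle h\rangle\ast Q_1\to\langle h'\rangle\ast Q_3$ by $h\mapsto h'$.
\end{proof}

Taking for $H$ the free group with basis $h_1,h_2,\ldots$, we see that $\f$ is injective. Hence the trivial subgroup of $F$ is admissible.

\vspace{3mm}

\noindent{\bf Raising the finiteness degree.} Let $V$ be a finite set with a distinguished element $0$, and $\mathcal T$ a set of triples of distinct elements of $V$. We say that homomorphisms $\alpha_v\colon P\to Q$, $v\in V$, form a {\it $\mathcal T$--family} if
$$
[\alpha_i(x),\alpha_j(x')]=1\quad\mbox{and}\quad \alpha_k(x)=\alpha_i(x)\alpha_j(x)
$$
for all $(i,j,k)\in\mathcal T$ and all $x,x'\in P$. It suffices to check these equalities for $x,x'$ in a generating set of $P$. The following theorem is due to Bartholdi and Mikhailov. The set $\mathcal T$ is constructed in \cite[Section 3]{BM}, assertion (a) is proved in \cite[Section 4]{BM}, and assertion (b) in \cite[Sections 5 and 6]{BM}.

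\begin{thm}\label{raise}
There exist $V$ and a nonempty $\mathcal T$ with the following properties.
\begin{enumerate}
\item[(a)] For every group $P$, there is a $\mathcal T$--family of injective homomorphisms $\iota_v\colon P\to K_{\mathcal T}(P)$, where $K_{\mathcal T}(P)$ is the fundamental group of a finite non--positively curved complex of groups with local groups $1$, $P$, and $P\times P$.
\item[(b)] Let $P$ be of type $FP_m$, $m\ge 1$, and let $(\alpha_v)$ be a $\mathcal T$--family of endomorphisms of $P$ with $\alpha_0$ injective. Then $P\ast_{\alpha_0}$ is of type $FP_{m+1}$.
\end{enumerate}
\end{thm}

We fix these $V$ and $\mathcal T$. The group $K_{\mathcal T}(P)$ acts on a complete $CAT(0)$ complex whose point stabilizers are conjugate into the local groups, and every finite subgroup fixes a point \cite[II.12.28, II.2.8]{BH}. Hence $K_{\mathcal T}(P)$ is torsion--free whenever $P$ is.

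\section{Solving a system over a copy of the group}\label{self}

We fix an effective enumeration $(k_i,u_i)$, $i=1,3,5,\ldots$, of all pairs $(k,u)$ with $k\ge 1$ and $u\in F$. The words $w_i$ with odd $i$ were not used in the definition of $\kappa$. We reserve them for the relations
\begin{equation}\label{Lang}
w_i=\f^{k_i}(w_i)\,\f(u_i),\qquad i=1,3,5,\ldots ,
\end{equation}
which resemble Lang's equation for the Frobenius endomorphism of an algebraic group.

\begin{lem}\label{cosets}
Let $\rho\colon F\to A$ be an epimorphism whose kernel $K$ satisfies $\f^{-1}(K)=K$. Then $\f$ induces an injective endomorphism of $A$. Let $E=N\rtimes\langle s\rangle$ be the corresponding ascending HNN--extension, where $s$ is the stable letter and $N=\bigcup_{n}s^nAs^{-n}$. If the relations (\ref{Lang}) hold in $A$, then $s^kN$ is a conjugacy class of $E$ for every $k\ne 0$.
\end{lem}

\begin{proof}
The first assertion is clear. Since $E/N$ is abelian, $s^kN$ is a union of conjugacy classes. Passing to inverses, we may assume that $k\ge 1$. Every element of $s^kN$ is conjugate by a power of $s$ to an element $s^k\rho(u)^s$, where $u\in F$. Choose $i$ with $(k_i,u_i)=(k,u)$ and put $x=\rho(w_i)$. Then (\ref{Lang}) reads $x=s^{-k}xs^k\rho(u)^s$, that is, $x^{-1}s^kx=s^k\rho(u)^s$.
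\end{proof}

The word $w_i$ occurs on both sides of (\ref{Lang}). This causes no difficulty, because the right side belongs to $\f(F)$, and the values of words from $\f(F)$ will be fixed before we apply Lemma \ref{code}.

\begin{proof}[Proof of Theorem \ref{fix}]
Let $S$ be the set of equations of $\Sigma$. Let $T\subseteq F$ consist of $\kappa(S)$, $\kappa(L)$, and the relators corresponding to (\ref{Lang}) and to
\begin{equation}\label{two}
\f(q)^q=\f(p).
\end{equation}
For $K\lhd F$, we denote by $\Psi(K)$ the intersection of all normal subgroups of $F$ that contain $T\cup\f(K)$ and have torsion--free quotient. Then $F/\Psi(K)$ is torsion--free, and $K\le K'$ implies $\Psi(K)\le\Psi(K')$. We claim that for every admissible $K$,
\begin{equation}\label{Psi}
\f^{-1}(\Psi(K))=K,\qquad F(Z)\cap\kappa^{-1}(\Psi(K))=L,\qquad p,q\notin\Psi(K).
\end{equation}

Indeed, let $f\colon F_\Sigma\to H$ be a solution over $K$ with $F(Z)\cap\ker f=L$. We set
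$$
h_2=f(p),\qquad h_4=f(q),\qquad h_{2j+4}=f(y_j),
$$
and $h_i=1$ for the remaining even $i$, if there are any. For odd $i$, we set
\begin{equation}\label{odd}
h_i=f\big(\f^{k_i-1}(w_i)\,u_i\big).
\end{equation}
The elements $h=f(q)$ and $h'=f(p)$ are nontrivial as $K$ is admissible. Let $\eta\colon F\to\widehat H$ be the homomorphism provided by Lemma \ref{code}. Comparing values on the generators, we get $\eta\kappa=f$. In particular, $\eta\f=f|_F$. Hence $\eta$ kills $\kappa(S)$, $\kappa(L)$, and $\f(K)$, and the relation (\ref{two}) holds in $\widehat H$. For odd $i$, we have
$$
\eta(w_i)=h_i=\eta\f\big(\f^{k_i-1}(w_i)u_i\big)=\eta\big(\f^{k_i}(w_i)\f(u_i)\big),
$$
so (\ref{Lang}) holds in $\widehat H$ as well. Since $\widehat H$ is torsion--free, we conclude that $\Psi(K)\le\ker\eta$. Thus $p,q\notin\Psi(K)$ and $\kappa^{-1}(\Psi(K))\le\ker f$. On the other hand, $\kappa^{-1}(\Psi(K))$ contains $K$ and $L$ by definition. This proves (\ref{Psi}).

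Now put $K_0=\{1\}$ and $K_{n+1}=\Psi(K_n)$. We show by induction that $K_n$ is admissible and $K_n\le K_{n+1}$. This is true for $n=0$. If it is true for $n$, then $\f^{-1}(K_{n+1})=K_n\le K_{n+1}$ and $p,q\notin K_{n+1}$ by (\ref{Psi}), so $K_{n+1}$ is admissible. Also $K_{n+1}\le K_{n+2}$ by the monotonicity of $\Psi$.

Let $K=\bigcup_nK_n$ and $A=F/K$, and let $\rho\colon F\to A$ be the natural map. The group $A$ is torsion--free and $T\subseteq K$. By (\ref{Psi}), we have $\f^{-1}(K)=K$ and $F(Z)\cap\kappa^{-1}(K)=L$. Let $E$ be the ascending HNN--extension from Lemma \ref{cosets}. It is torsion--free, and assertions (a)--(c) hold. Finally, (\ref{two}) expresses $\rho(p)^s$ in terms of $\rho(q)$ and $s$, which gives (d).
\end{proof}

\section{Systems that enforce homological finiteness}\label{homol}

Let $\Delta$ be the finite system with unknowns $t_v$, $v\in V$, and equations
$$
t_0=1,\qquad \big[x^{t_i},(x')^{t_j}\big]=1,\qquad x^{t_k}=x^{t_i}x^{t_j},
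$$
where $x,x'\in\{p,q\}$ and $(i,j,k)\in\mathcal T$. For any solution $f$ of $\Delta$ in a group $H$, the maps $g\mapsto g^{f(t_v)}$ form a $\mathcal T$--family of homomorphisms $f(F)\to H$.

If $P=F/K$ is torsion--free, then $\Delta$ has a solution over $K$. To see this, we use Theorem \ref{raise}(a), identify $P$ with $\iota_0(P)$, and take the HNN--extension of $K_{\mathcal T}(P)$ with stable letters $t_v$, $v\ne 0$, and relations $\iota_0(x)^{t_v}=\iota_v(x)$, $x\in P$.

\begin{proof}[Proof of Proposition \ref{Lambda}]
For $\Lambda_1$ we take the empty system. Suppose that $\Lambda_m$ has been constructed. Let $\Sigma$ be the union of $\Lambda_m$, $\Delta$, and the system with two unknowns $Z=\{z_1,z_2\}$ and no equations. Let $S$ be the finite set of equations of $\Sigma$, and $\kappa\colon F_\Sigma\to F$ the homomorphism defined in Section \ref{outline}.

The system $\Lambda_{m+1}$ has three unknowns $\bar p,\bar q,\bar s$. For $u\in F$, let $\bar u$ denote the same word in the letters $\bar p,\bar q$. The equations of $\Lambda_{m+1}$ are
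\begin{gather}
\overline{\kappa(r)}=1\quad (r\in S),\qquad \bar p^{\,\bar s}=\overline{\f(p)},\qquad \bar q^{\,\bar s}=\overline{\f(q)},\label{L1}\\
p=\overline{\kappa(z_1)},\qquad q=\overline{\kappa(z_2)}.\label{L2}
\end{gather}
This system is finite and is obtained from $\Lambda_m$ effectively.

(a) Suppose that $F/K$ is torsion--free. Let $L\lhd F(Z)$ be the image of $K$ under the isomorphism $p\mapsto z_1$, $q\mapsto z_2$. The union of $\Lambda_m$ and $\Delta$ has a solution over every admissible subgroup. Taking the free product of its target with $F(Z)/L$, we see that $\Sigma$, $Z$, and $L$ satisfy the hypothesis of Theorem \ref{fix}. Let $E$, $s$, and $\rho$ be provided by that theorem. Then the assignment
$$
\bar p\mapsto\rho(p),\quad \bar q\mapsto\rho(q),\quad \bar s\mapsto s,\quad p\mapsto\rho\kappa(z_1),\quad q\mapsto\rho\kappa(z_2)
$$
is a solution of $\Lambda_{m+1}$ over $K$ in the group $E$.

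(b) Let $f$ be an arbitrary solution of $\Lambda_{m+1}$ in a group $H$. We define $\rho\colon F\to H$ by $\rho(u)=f(\bar u)$ and put $B=\rho(F)$, $s=f(\bar s)$. By (\ref{L2}), $f(F)\le B$, so it suffices to find a subgroup of type $FP_{m+1}$ containing $B$.

By (\ref{L1}), $\rho\kappa$ is a solution of $\Sigma$ in $B$ and $\rho\kappa(F)=\rho\f(F)=B^s$. The inductive assumption yields a subgroup $P$ of type $FP_m$ such that
$$
B^s\le P\le B .
$$
Furthermore, the conjugations by the elements $\tau_v=\rho\kappa(t_v)\in B$ form a $\mathcal T$--family of homomorphisms $B^s\to B$, and $\tau_0=1$. There are two cases.

{\it Case 1.} $B^s=B$. Then each member of this $\mathcal T$--family has image $B$. Since $\mathcal T$ is nonempty, $B$ is abelian. A finitely generated abelian group is of type $FP_\infty$, so we can take $B$ itself.

{\it Case 2.} $B^s\ne B$. For $v\in V$, consider the composition
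$$
\alpha_v\colon P\longrightarrow B^s\longrightarrow B\longrightarrow B^s\le P,\qquad \alpha_v(x)=x^{s\tau_vs}.
$$
The first and the last arrows do not depend on $v$, so $(\alpha_v)$ is a $\mathcal T$--family of endomorphisms of $P$. The endomorphism $\alpha_0$ is the conjugation by $s^2$ and is therefore injective. By Theorem \ref{raise}(b), the group $P\ast_{\alpha_0}$ is of type $FP_{m+1}$. By Lemma \ref{asc}, it is isomorphic to the subgroup $\big(\bigcup_ns^nBs^{-n}\big)\langle s^2\rangle$ of $H$, which contains $B$.
\end{proof}

\section{Finitely presented groups}\label{finpres}

A presentation is called {\it recursive} if its generators are indexed by natural numbers and its set of relators is recursively enumerable. From a recursive presentation of a group one effectively obtains a recursive presentation of its largest torsion--free quotient. It suffices to close the set of relators under taking consequences and extracting roots.

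We need Higman's embedding theorem \cite{Hig} in the following effective form, which preserves the absence of torsion (see \cite[Theorem 2.2]{Chi}).

\begin{thm}\label{Higman}
There is an algorithm that, given a recursive presentation of a torsion--free group $H$, produces a finite presentation of a torsion--free group $U$ and computes the images of the generators of $H$ under an embedding $H\to U$.
\end{thm}

The group $U$ depends on the program that enumerates the relators of $H$, so the monotonicity used in Section \ref{self} is lost. We use Kleene's Recursion Theorem instead. The price is that our system must now be solvable over every $K$ with torsion--free quotient, and so we omit the pairs (\ref{pairs}).

\begin{proof}[Proof of Theorem \ref{fp}]
Let $G$ be the given group. Let $\Sigma$ be the union of $\Sigma(\mathcal P_0)$, with $Z=\emptyset$, and all the systems $\Lambda_m$. Its set of equations $S$ is recursively enumerable. Let $W_0,W_1,\ldots$ be the standard numbering of the recursively enumerable subsets of $F$. We denote by $K_e$ the smallest normal subgroup of $F$ that contains $W_e$ and has torsion--free quotient.

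Let $H_e$ be the largest torsion--free quotient of $G\ast\big(F_\Sigma/\ncl{S\cup W_e}^{F_\Sigma}\big)$, and let $f_e\colon F_\Sigma\to H_e$ be the natural map. By Lemma \ref{conj}(a) and Proposition \ref{Lambda}(a), $\Sigma$ has a solution over $K_e$ in some torsion--free group $H$. The resulting homomorphism $H_e\to G\ast H$ shows that $G$ embeds in $H_e$ and that
\begin{equation}\label{Ke}
F\cap\ker f_e=K_e .
\end{equation}
Using Theorem \ref{Higman}, we embed $H_e$ in a finitely presented torsion--free group $U_e$ with generators $x_1,\ldots,x_r$.

We now apply Lemma \ref{code}, without its last sentence, to $U_e$ and the following elements. We set $h_2=f_e(p)$, $h_4=f_e(q)$, $h_{2j+4}=x_j$ for $1\le j\le r$, and $h_i=1$ for the other even $i$. For odd $i$, we define $h_i$ by (\ref{odd}) with $f=f_e$. Let $\eta_e\colon F\to\widehat U_e$ be the resulting homomorphism. It is surjective, because its image contains $x_1,\ldots,x_r$. As in Section \ref{self}, we have $\eta_e\f=f_e|_F$, and the relations (\ref{Lang}) hold in $\widehat U_e$.

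Every step of this construction, including the presentation (\ref{hat}), is effective in $e$. Hence there is a total recursive function $\sigma$ such that $\ker\eta_e=W_{\sigma(e)}$. By the Recursion Theorem \cite[\S 11.2]{Rog}, there exists $e$ with $W_e=W_{\sigma(e)}$. We fix such an $e$ and put $A=\widehat U_e$. Since $A$ is torsion--free, $K_e=W_e=\ker\eta_e$. By (\ref{Ke}),
$$
\f^{-1}(K_e)=\ker\eta_e\f=F\cap\ker f_e=K_e .
$$
Thus Lemma \ref{cosets} applies to $\eta_e$. It gives a torsion--free group $E=N\rtimes\langle s\rangle$ containing $G$ in which every nontrivial coset of $N$ is a conjugacy class. In particular, $N=[E,E]$.

We have $A^s=f_e(F)\le U_e\le A$. By Lemma \ref{asc}, $E$ is an ascending HNN--extension of $U_e$ and hence is finitely presented. Since $f_e$ is a solution of $\Sigma$ in $A$, Proposition \ref{Lambda}(b) and Lemma \ref{asc} show in the same way that $E$ is of type $FP_m$ for every $m$.

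Finally, $N$ is the increasing union of the subgroups $s^nf_e(F)s^{-n}$. For each $n$, the map $u\mapsto s^nf_e(u)s^{-n}$ is a solution of $\Sigma(\mathcal P_0)$ in $N$, and it induces a solution in every quotient group of $N$. If two elements of such a quotient have the same normal closure, then this is already so in the image of $s^nf_e(F)s^{-n}$ for some $n$. They are therefore conjugate by Lemma \ref{conj}(b), which proves the second assertion. The third one follows from the equations of $\Sigma(\mathcal P_0)$ that conjugate each $u\in F$ to its positive powers.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} L. Bartholdi, R. Mikhailov, Every countable group embeds in a group of type $FP_n$, preprint, 2026, arXiv:2609.37562.

\bibitem{Bie} R. Bieri, {\it Homological dimension of discrete groups}, 2nd ed., Queen Mary College Mathematical Notes, London, 1981.

\bibitem{BH} M. Bridson, A. Haefliger, {\it Metric spaces of non--positive curvature}, Springer, 1999.

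\bibitem{Chi} M. Chiodo, On torsion in finitely presented groups, {\it Groups Complex. Cryptol.} {\bf 6} (2014), 1--8.

\bibitem{Gri} R.I. Grigorchuk, An example of a finitely presented amenable group not belonging to the class $EG$, {\it Sb. Math.} {\bf 189} (1998), 75--95.

\bibitem{GS} V. Guba, M. Sapir, On the conjugacy growth functions of groups, {\it Illinois J. Math.} {\bf 54} (2010), 301--313.

\bibitem{Hig} G. Higman, Subgroups of finitely presented groups, {\it Proc. Roy. Soc. London Ser. A} {\bf 262} (1961), 455--475.

\bibitem{HNN} G. Higman, B.H. Neumann, H. Neumann, Embedding theorems for groups, {\it J. London Math. Soc.} {\bf 24} (1949), 247--254.

\bibitem{HO} M. Hull, D. Osin, Conjugacy growth of finitely generated groups, {\it Adv. Math.} {\bf 235} (2013), 361--389.

\bibitem{Lea} I.J. Leary, Subgroups of almost finitely presented groups, {\it Math. Ann.} {\bf 372} (2018), 1383--1391.

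\bibitem{LS} R.C. Lyndon, P.E. Schupp, {\it Combinatorial group theory}, Springer, 1977.

\bibitem{Min} A. Minasyan, Groups with finitely many conjugacy classes and their automorphisms, {\it Comment. Math. Helv.} {\bf 84} (2009), 259--296.

\bibitem{Ols} A.Yu. Olshanskii, {\it Geometry of defining relations in groups}, Kluwer, 1991.

\bibitem{OS} A.Yu. Olshanskii, M.V. Sapir, Non--amenable finitely presented torsion--by--cyclic groups, {\it Publ. Math. IH\'ES} {\bf 96} (2002), 43--169.

\bibitem{OA1} OpenAI, Finite algebraic envelopes and the Boone--Higman conjecture, preprint, 2026, github.com/openai/math.

\bibitem{OA2} OpenAI, A universal group of type $F_\infty$, preprint, 2026, github.com/openai/math.

\bibitem{Osi} D.V. Osin, Small cancellations over relatively hyperbolic groups and embedding theorems, {\it Ann. of Math.} {\bf 172} (2010), 1--39.

\bibitem{PW} T. von Puttkamer, X. Wu, On the finiteness of the classifying space for the family of virtually cyclic subgroups, {\it Groups Geom. Dyn.} {\bf 13} (2019), 707--729.

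\bibitem{Rog} H. Rogers, {\it Theory of recursive functions and effective computability}, McGraw--Hill, 1967.

\end{thebibliography}

\end{document}
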